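# Green's Function and Pointwise Asymptotics of the Three-Dimensional Vlasov–Maxwell–Landau and Vlasov–Maxwell–Boltzmann Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe, pointwise in space and time, how a small localized disturbance spreads in a two-species plasma in $\mathbb R^3$. The field obeys the full Maxwell equations, and the collisions are either Coulomb collisions or hard sphere collisions. The Green's function consists of diffusion waves, a Huygens wave of speed $\sqrt{5/3}$, a magnetic diffusion wave and a rapidly decaying remainder. For the nonlinear system we identify the leading term of the solution at the center, on the sound front and in between. The electromagnetic field is concentrated in the region $|x|\lesssim\sqrt t$, where the magnetic field approaches a spreading dipole.

## 1. Introduction

This paper concerns the system
$$
\begin{cases}
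\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm(E+v\times B)\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),\\
\partial_tE-\nabla\times B=-\int v(F_+-F_-)\,dv,\qquad \partial_tB+\nabla\times E=0,\\
\nabla\cdot E=\int(F_+-F_-)\,dv,\qquad \nabla\cdot B=0,
\end{cases}\tag{1.1}
$$
for the ion and electron distributions $F_\pm(t,x,v)$, with $x,v\in\mathbb R^3$. As usual, the physical constants are set equal to one. In the Vlasov–Maxwell–Landau (VML) system, $Q$ is the Coulomb operator
$$
Q(F,G)=\nabla_v\cdot\int a(v-v_*)\big[G(v_*)\nabla F(v)-F(v)\nabla G(v_*)\big]dv_*,\qquad a(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
$$
In the Vlasov–Maxwell–Boltzmann (VMB) system, it is the hard sphere operator
$$
Q(F,G)=\iint|(v-v_*)\cdot\omega|\,\big[F(v')G(v_*')-F(v)G(v_*)\big]\,d\omega\,dv_*,
$$
where $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$.

Global solutions near a Maxwellian were constructed by Guo [5] and Strain [20] for the VMB system, and by Duan [2] for the VML system; see also [23]. Decay rates in $L^2$ can be found in [2, 3, 10, 23]. Such estimates do not show where the disturbance is located.

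Pointwise wave patterns were found for the compressible Navier–Stokes equations by Hoff and Zumbrun [7] and by Liu and Wang [16], and for the Boltzmann equation by Liu and Yu [17, 18]; see also [15]. Later work covers the Vlasov–Poisson–Boltzmann system [11], the one-dimensional VMB system [12], cutoff soft potentials [14], and the linearized Landau equation with potentials harder than the Coulomb one [22]. Our starting point is the paper of Li, Qiu and Zhong [13]. They obtain pointwise upper bounds in three dimensions for ions with hard sphere collisions, an electrostatic field, and electrons given by the Boltzmann relation.

Here all three of these simplifications are removed. The usual construction of the Green's function rests on a spectral gap, which is now missing for two reasons. The Coulomb collision operator has no gap, and the eigenvalues of light waves approach the imaginary axis at high frequency [10]. To our knowledge, the wave pattern was not known in three dimensions for either system. Nor was it known for the nonlinear Landau–Coulomb equation, which is the case $F_+=F_-$, $E=B=0$.

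Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, and let
$$
\chi_0=\sqrt M,\qquad \chi=(\chi_1,\chi_2,\chi_3)=v\sqrt M,\qquad \chi_4=\frac{|v|^2-3}{\sqrt6}\sqrt M .
$$
Write $F_++F_-=2M+\sqrt{2M}f$ and $F_+-F_-=\sqrt{2M}g$. With $(\cdot,\cdot)$ the inner product of $L^2_v$, the charge and current are $\rho=\sqrt2(g,\chi_0)$ and $j=\sqrt2(g,\chi)$. Then (1.1) becomes
$$
\begin{cases}
\partial_tf+v\cdot\nabla_xf-L_1f=\mathcal Kg+\Gamma(f,f),\\
\partial_tg+v\cdot\nabla_xg-L_2g-\sqrt2E\cdot\chi=\mathcal Kf+\Gamma(g,f),\\
\partial_tE=\nabla\times B-j,\qquad \partial_tB=-\nabla\times E,
\end{cases}\tag{1.2}
$$
together with the Gauss laws
$$
\nabla\cdot E=\rho,\qquad\nabla\cdot B=0.\tag{1.3}
$$
Here
$$
\mathcal Kh=\tfrac12(E\cdot v)h-(E+v\times B)\cdot\nabla_vh,\qquad \Gamma(h_1,h_2)=\sqrt{2/M}\,Q(\sqrt Mh_1,\sqrt Mh_2),
$$
$$
L_1f=\sqrt2\,[\Gamma(f,\chi_0)+\Gamma(\chi_0,f)],\qquad L_2g=\sqrt2\,\Gamma(g,\chi_0).
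$$
The null space of $L_1$ is spanned by $\chi_0,\dots,\chi_4$, and that of $L_2$ by $\chi_0$. Let $P_1,P_2$ be the orthogonal projections onto them. Another orthonormal basis of $\ker L_1$ consists of $\chi_1,\chi_2,\chi_3$ and
$$
e_p=\frac{|v|^2}{\sqrt{15}}\sqrt M,\qquad e_\vartheta=\frac{|v|^2-5}{\sqrt{10}}\sqrt M .
$$
Put $\mathfrak a(\psi)=-(L_1^{-1}P_1^\perp v_1\psi,v_1\psi)$. The sound speed and the transport coefficients are
$$
\mathbf c=\sqrt{\tfrac53},\quad \mu=\mathfrak a(\chi_2),\quad\kappa=\mathfrak a(e_\vartheta),\quad\gamma=\mathfrak a\Big(\frac{e_p+\chi_1}{\sqrt2}\Big),\quad\frac1\eta=-2(L_2^{-1}\chi_1,\chi_1).\tag{1.4}
$$

We write $U=(f,g,E,B)$ and $U^e=(g,E,B)$. Let $\mathcal H_k$ be the space of values of $U$, with norm
$$
\|U\|_k^2=\|\langle v\rangle^kf\|_{L^2_v}^2+\|\langle v\rangle^kg\|_{L^2_v}^2+|E|^2+|B|^2 .
$$
The same symbol is used for single components, and $\|\cdot\|=\|\cdot\|_0$, $\mathcal H_\infty=\bigcap_k\mathcal H_k$. The projection $PU=(P_1f,0,0,B)$ has an eight-dimensional range $\mathcal V$. With $\mathcal C(\xi)U=(\mathrm i\xi\cdot E-\rho,\ \mathrm i\xi\cdot B)$, define
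$$
\mathbb A(\xi)U=\big(L_1f-\mathrm iv\cdot\xi f,\ \ L_2g-\mathrm iv\cdot\xi g+\sqrt2E\cdot\chi,\ \ \mathrm i\xi\times B-j,\ \ -\mathrm i\xi\times E\big)-\eta\,\mathcal C^*\mathcal CU.\tag{1.5}
$$
The Green's function $G(t)$ is the Fourier multiplier $e^{t\mathbb A(\xi)}$. The last term of (1.5) vanishes under (1.3). So on data satisfying (1.3), $G(t)$ is the solution operator of the linearization of (1.2).

**Notations.** Throughout, $T=1+t$ and
$$
X=\sqrt T+|x|,\qquad Y=\sqrt T+\big||x|-\mathbf ct\big|,\qquad W=1+\frac{(|x|-\mathbf ct)_+}{\sqrt T},
$$
$$
\Psi(t,x)=\frac1{X^3}+\frac1{(T+|x|)Y^2},\qquad H(t,x)=(4\pi\eta T)^{-3/2}e^{-\frac{|x|^2}{4\eta T}}.
$$
The letters $C$ and $\lambda$ denote large and small positive constants.

The leading part of $G$ is the following explicit kernel $G_*$. If $P_1f=\bar pe_p+\bar u\cdot\chi+\bar\vartheta e_\vartheta$, then
$$
G_*(t,x)U=(pe_p+u\cdot\chi+\vartheta e_\vartheta,\ 0,\ 0,\ HB),
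$$
where, with $\omega=\xi/|\xi|$,
$$
\begin{aligned}
\hat p&=e^{-\gamma T|\xi|^2}\big(\bar p\cos\mathbf ct|\xi|-\mathrm i\,\omega\cdot\bar u\sin\mathbf ct|\xi|\big),\qquad \hat\vartheta=e^{-\kappa T|\xi|^2}\bar\vartheta,\\
\hat u&=e^{-\gamma T|\xi|^2}\big(\omega\cdot\bar u\cos\mathbf ct|\xi|-\mathrm i\bar p\sin\mathbf ct|\xi|\big)\omega+e^{-\mu T|\xi|^2}\big(\bar u-(\omega\cdot\bar u)\omega\big).
\end{aligned}\tag{1.6}
$$

Both theorems below hold for the VML system and for the VMB system. The first describes the Green's function.

**Theorem 1.1.** *Let $N\ge8$, and set*
$$
\Lambda_l=\Big[X^{-3-l}+T^{-2-\frac l2}(Y/\sqrt T)^{-N}\Big]W^{-N},\qquad\Omega_l=T^{-\frac{3+l}2}(X/\sqrt T)^{-N}.
$$
*There are integers $k,m_0$ and kernels $G_1,G_2$, which preserve the splitting $U=f\oplus U^e$, such that*
$$
G(t)U_0=G_1(t)*U_0+G_2(t)*(1-\Delta_x)^{m_0}U_0 .
$$
*For $\alpha\in\mathbb N^3$, $a,b\in\{0,1\}$ and $l=|\alpha|+a+b$, the fluid part $G_1$ satisfies*
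$$
\|\partial_x^\alpha(P^\perp)^aG_1(P^\perp)^b\|\le C\Lambda_l,\qquad\|G_1-G_*\|\le C\Lambda_1 .\tag{1.7}
$$
*Its electromagnetic block $G_1^e$ satisfies*
$$
\|\partial_x^\alpha(P^\perp)^aG_1^e(P^\perp)^b\|\le C\Omega_l .\tag{1.8}
$$
*The remainder satisfies*
$$
\|G_2(t,x)U\|\le C(T+|x|)^{-2N}\|U\|_k .\tag{1.9}
$$

The nonlinear system conserves mass, momentum and energy, including the momentum and energy of the field. We collect these quantities in
$$
\mathbf m=\int_{\mathbb R^3}(P_1f+\mathcal Z)\big|_{t=0}\,dx,\qquad\mathcal Z=\frac{(E\times B)\cdot\chi}{\sqrt2}+\frac{|E|^2+|B|^2}{2\sqrt3}\chi_4 .\tag{1.10}
$$
Elements of $\ker L_1$ are identified with vectors $(f,0,0,0)$.

**Theorem 1.2.** *Let $K\ge4$ and $0<\theta<\frac12$. There are an integer $m$ and constants $\delta_0,C>0$ with the following property. Suppose that the data satisfy (1.3), that $F_\pm(0)\ge0$, and that for some $\delta\le\delta_0$*
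$$
\sum_{|\alpha|+|\beta|\le m}\big\|\langle x\rangle^me^{|v|^2/8}\partial_x^\alpha\partial_v^\beta(f_0,g_0)\big\|_{L^2_{x,v}}+\sum_{|\alpha|\le m}\big\|\langle x\rangle^m\partial_x^\alpha(E_0,B_0)\big\|_{L^2_x}\le\delta.\tag{1.11}
$$
*Then the global solution of (1.2) satisfies, for all $t\ge0$ and $x\in\mathbb R^3$,*
$$
\sup_v\,\langle v\rangle^K\big|f(t,x,v)-G_*(t,x)\mathbf m\big|\le C\delta\,T^{-\theta}\,\Psi\,W^{-K}.\tag{1.12}
$$
*In particular $\sup_v\langle v\rangle^K|f|\le C\delta\Psi W^{-K}$. Moreover, there is a vector $\mathbf d\in\mathbb R^3$ with $|\mathbf d|\le C\delta$ such that*
$$
|B-\nabla H\times\mathbf d|+|E|+\|g\|\le C\delta\,T^{-\frac52}\Big(1+\frac{|x|}{\sqrt T}\Big)^{-K}.\tag{1.13}
$$

**Remark 1.3.** Inside the sound cone, $\Psi$ is comparable to the algebraic upper bound in [13]. But (1.12) is an asymptotic formula. Let $(\bar p,\bar u,\bar\vartheta)$ be the components of $\mathbf m$. By (1.6):

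- For $|x|\lesssim\sqrt t$, the leading term has size $t^{-3/2}$ if $(\bar u,\bar\vartheta)\neq0$.
- For $||x|-\mathbf ct|\lesssim\sqrt t$, it has size $t^{-2}$ if $(\bar p,\bar u)\ne0$.
- For $\sqrt t\ll|x|\le\mathbf ct/2$, its velocity is asymptotic to $\big(3(\bar u\cdot x)x-|x|^2\bar u\big)/(4\pi|x|^5)$.

In each region the error is smaller by the factor $t^{-\theta}$.

If $(\bar p,\bar u)\ne0$, then $\|p\|_{L^2}\asymp t^{-3/4}$, while $\|p\|_{L^\infty}\le Ct^{-2}$ by Kirchhoff's formula. Hölder's inequality and (1.12) then give the exact rates $\|f(t)\|_{L^q_xL^2_v}\asymp t^{-2+\frac5{2q}}$ for $1\le q\le2$. Thus the $L^1_x$ norm grows like $\sqrt t$.

**Remark 1.4.** By (1.13), the electromagnetic field of a smooth solution has neither a sound front nor a light front, up to an arbitrarily high algebraic order. If $g_0=0$ and $E_0=0$, the proof gives $\mathbf d=\frac12\int x\times B_0\,dx+O(\delta^2)$, so the rate $t^{-2}$ for $B$ is attained. The number $m$ depends on $K$ and $\theta$, and we have not tried to make it small.

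The proof of Theorem 1.1 uses no exact eigenvalues. We construct the fluid subspace and its projection only up to an error $O(|\xi|^{n+1})$, with $n$ large. An energy estimate shows that everything else decays faster than a prescribed power of $t$, at the cost of derivatives and velocity weights. The fluid part is then estimated by a decomposition into plane waves.

In the nonlinear problem, the lost derivatives and weights are recovered by interpolation with a high-order energy. This costs a small power of $t$. Lemma 5.1 shows that the wave interactions are smaller than $\Psi$ by almost $t^{-1/2}$. That margin pays for the interpolation and also yields the asymptotic profile.

Several tools come from earlier work. The functional in Lemma 2.1 follows Kawashima [9] and Duan and Strain [3]. The velocity splitting in Lemma 2.2 goes back to Caflisch [1] and Strain and Guo [21]. Damping the Gauss laws, as in (1.5), is a device from numerical plasma physics [19]. Plane wave decompositions are classical [8], and profiles of the form (1.6) appear in [7]. Interpolation with a high-order energy, and writing the force in conservation form, are both used in [13].

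Section 2 studies the operator $\mathbb A(\xi)$. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4. The convolution estimates are in the Appendix.

## 2. Spectral analysis

We use the following known properties of the collision operators; see [4, 6, 21] for the Landau operator and [5] for hard spheres. The operators $L_1,L_2$ are self-adjoint and commute with orthogonal changes of $v$. They map polynomial multiples of $\sqrt M$ to rapidly decreasing functions. For $i=1,2$ and $k\ge0$,
$$
-(L_ih,h)\ge\lambda\|P_i^\perp h\|_{-1/2}^2,\qquad \operatorname{Re}(L_ih,\langle v\rangle^{2k}h)\le-\lambda_k\|h\|_{k-1/2}^2+C_k\|h\|_{-1/2}^2 .\tag{2.1}
$$
For hard spheres, the second inequality holds with $\|h\|_{k+1/2}$ in place of $\|h\|_{k-1/2}$.

For the nonlinear term we need only the crude bound
$$
\|\Gamma(h_1,h_2)\|_k\le C_k\prod_{i=1,2}\ \sum_{|\beta|\le2}\|\partial_v^\beta h_i\|_{k+2}.\tag{2.2}
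$$
In the Coulomb case this follows from $Q(F,G)=(a*G):\nabla^2F+8\pi FG$ and $|a*(\sqrt Mh)|\le C\|h\|$. For hard spheres, the Cauchy–Schwarz inequality gives
$$
|\Gamma(h_1,h_2)|^2\le C\langle v\rangle^2\iint\big(|h_1(v')h_2(v_*')|^2+|h_1(v)h_2(v_*)|^2\big)\,d\omega\,dv_* .
$$
Since $\langle v\rangle\le\langle v'\rangle+\langle v_*'\rangle$, the collisional change of variables yields
$$
\|\Gamma(h_1,h_2)\|_k\le C_k\big(\|h_1\|_{k+1}\|h_2\|+\|h_1\|\|h_2\|_{k+1}\big),\qquad k\ge-1 .\tag{2.3}
$$

The terms of (1.5) other than $L_1$, $L_2$ and $\mathcal C^*\mathcal C$ form a skew-symmetric operator. Hence $e^{t\mathbb A(\xi)}$ is a contraction semigroup on $\mathcal H_0$. We also record that, for $\psi\in\ker L_1$ and $|\omega|=1$,
$$
P_1^\perp(v\cdot\omega)\psi=0\quad\text{only if}\quad\psi\in\mathbb C\chi_0 .\tag{2.4}
$$

**Lemma 2.1.** *For each $\xi$ there is a quadratic form $\mathcal E$, equivalent to $\|U\|^2$ uniformly in $\xi$, such that $U(t)=e^{t\mathbb A(\xi)}U_0$ satisfies*
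$$
\frac{d\mathcal E}{dt}+\lambda\langle\xi\rangle^{-4}\big(\|P^\perp U\|_{-1/2}^2+|\xi|^2\|PU\|^2\big)\le0.\tag{2.5}
$$
*Moreover, for every $k\ge0$,*
$$
\|U(t)\|_k\le C_kT^{1/2}\|U_0\|_k .\tag{2.6}
$$

*Proof.* Let $\mathcal D=\|P_1^\perp f\|_{-1/2}^2+\|P_2^\perp g\|_{-1/2}^2+|\mathcal CU|^2$. By (2.1),
$$
\frac d{dt}\|U\|^2+\lambda\mathcal D\le0,\qquad\frac d{dt}\big(\|f\|_k^2+\|g\|_k^2\big)\le C_k(\|U\|^2+\mathcal D).
$$
These two inequalities give (2.6).

Write $\xi=|\xi|\omega$ and $\psi=P_1f=n_0\chi_0+\psi'$ with $\psi'\perp\chi_0$. Let $w=(f,\chi)$ and $z=P_1(v\cdot\omega)P_1^\perp f$. Taking moments of the equation for $f$, we find
$$
\begin{aligned}
\partial_tz&=-\mathrm i|\xi|P_1(v\cdot\omega)P_1^\perp(v\cdot\omega)\psi+O(\langle\xi\rangle\mathcal D^{1/2}),&\partial_t\psi&=O\big(|\xi|(\|\psi\|+\mathcal D^{1/2})\big),\\
\partial_tw&=-\mathrm i\xi n_0+O\big(|\xi|(\|\psi'\|+\mathcal D^{1/2})\big),&\partial_tn_0&=-\mathrm i\xi\cdot w .
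\end{aligned}
$$
By (2.4), $\|P_1^\perp(v\cdot\omega)\psi\|\ge\lambda\|\psi'\|$. So for small $\epsilon_1>0$, the quantity $I_1=\operatorname{Re}(z,\mathrm i|\xi|\psi)+\epsilon_1\operatorname{Re}(w\cdot\overline{\mathrm i\xi n_0})$ satisfies
$$
\dot I_1+\lambda|\xi|^2\|\psi\|^2\le C\langle\xi\rangle^2\mathcal D .
$$

Next, $|j|\le C\mathcal D^{1/2}$, $\mathrm i\xi\cdot E=\rho+O(\mathcal D^{1/2})$, and $\partial_tj=2E-\mathrm i\xi\rho+O(\langle\xi\rangle\mathcal D^{1/2})$. Hence $I_2=-\operatorname{Re}(j\cdot\bar E)$ and $I_3=-\operatorname{Re}(E\cdot\overline{\mathrm i\xi\times B})$ satisfy
$$
\dot I_2+|E|^2+\tfrac12|\rho|^2\le C\langle\xi\rangle^2\mathcal D+C\mathcal D^{1/2}|\xi||B|,\qquad
\dot I_3+\tfrac12|\xi|^2|B|^2\le C\mathcal D+C|\xi|^2|E|^2 .
$$
In the second inequality we used $|\xi\times B|^2=|\xi|^2|B|^2-|\xi\cdot B|^2$. Now take
$$
\mathcal E=\|U\|^2+\epsilon_3\langle\xi\rangle^{-2}\big(I_1+I_2+\epsilon_2\langle\xi\rangle^{-2}I_3\big),
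$$
choosing first $\epsilon_2$ and then $\epsilon_3$ small. This gives (2.5). ∎

**Lemma 2.2.** *For each $N'$ there is $k$ such that $U(t)=e^{t\mathbb A(\xi)}U_0$ has the following properties.*

*(1) If $|\xi|\ge T^{-1/4}$, then $\|U(t)\|\le C\langle\xi\rangle^kT^{-N'}\|U_0\|_k$.*

*(2) If $|\xi|\le1$ and $\|PU(s)\|\le\|P^\perp U(s)\|_{-1/2}+b$ for $0\le s\le t$, then $\|U(t)\|\le C(T^{-N'}\|U_0\|_k+b)$.*

*Proof.* Fix $t$. Splitting the velocities at $\langle v\rangle=T^{1/4}$ and using (2.6), we get for $s\le t$
$$
\|P^\perp U(s)\|^2\le T^{1/4}\|P^\perp U(s)\|_{-1/2}^2+CT^{1-k/2}\|U_0\|_k^2 .
$$
Take $b=0$ in case (1). In both cases, (2.5) then gives on $[0,t]$
$$
\dot{\mathcal E}+\lambda T^{-3/4}\langle\xi\rangle^{-4}\big(\mathcal E-CT^{1-k/2}\|U_0\|_k^2-Cb^2\big)\le0 .
$$
Integrate, and use $\exp(-\lambda tT^{-3/4}\langle\xi\rangle^{-4})\le C\langle\xi\rangle^{32N'}T^{-2N'}$. ∎

Write $\mathbb A=\mathbb A_0+\mathbb A_1+\mathbb A_2$, with $\mathbb A_l$ homogeneous of degree $l$ in $\xi$. Then $\mathbb A_0P=P\mathbb A_0=0$. By Lemma 2.2(2) and interpolation with (2.6), $e^{t\mathbb A_0}P^\perp$ decays rapidly on $\mathcal H_\infty$. Hence
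$$
\mathbb A_0^{-1}P^\perp=-\int_0^\infty e^{t\mathbb A_0}P^\perp\,dt
$$
maps $\mathcal H_\infty$ into itself. The same argument, applied to $L_i$ alone, defines the inverses in (1.4).

**Lemma 2.3.** *Let $n\ge2$. There are operator-valued polynomials*
$$
R(\xi):\mathcal V\to\mathcal H_\infty,\qquad S(\xi):\mathcal H_{-1/2}\to\mathcal V,\qquad A(\xi)=A_1+\dots+A_n:\mathcal V\to\mathcal V,
$$
*which preserve the splitting $f\oplus U^e$, such that $R(0)=PR=I$, $S(0)=P$, and, as $\xi\to0$,*
$$
\|\mathbb AR-RA\|+\|S\mathbb A-AS\|+\|SR-I\|=O(|\xi|^{n+1}).\tag{2.7}
$$
*Here $A_l$ is homogeneous of degree $l$. On $\ker L_1$,*
$$
A_1=-\mathrm iP_1(v\cdot\xi),\qquad A_2=P_1(v\cdot\xi)L_1^{-1}P_1^\perp(v\cdot\xi).
$$
*On the component $B$, $A_1=0$ and $A_2=-\eta|\xi|^2$.*

*Proof.* Set $R_{-1}=0$ and $R_0=I$. For $l\ge1$ define
$$
A_l=P(\mathbb A_1R_{l-1}+\mathbb A_2R_{l-2}),\qquad R_l=\mathbb A_0^{-1}P^\perp\Big(\sum_{i=1}^{l-1}R_{l-i}A_i-\mathbb A_1R_{l-1}-\mathbb A_2R_{l-2}\Big).
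$$
With $R=R_0+\dots+R_n$, all terms of degree at most $n$ in $\mathbb AR-RA$ cancel.

The formulas on $\ker L_1$ are immediate. The vector $R_1B=(0,g,E,0)$ solves $L_2g+\sqrt2E\cdot\chi=0$, $\rho=0$ and $j=\mathrm i\xi\times B$. Thus $E=\mathrm i\eta\,\xi\times B$, and
$$
A_2B=\eta\,\xi\times(\xi\times B)-\eta\,\xi(\xi\cdot B)=-\eta|\xi|^2B .
$$

To construct $S$, let $JU=(f(-v),g(-v),E,-B)$. Then $\mathbb A^*=J\mathbb AJ$. So $S'=R^*J$ satisfies $S'\mathbb A=A^*S'+O(|\xi|^{n+1})$. The matrix $\Xi=S'R=J|_{\mathcal V}+O(|\xi|)$ is invertible for small $\xi$, and $\Xi A=A^*\Xi+O(|\xi|^{n+1})$. Let $S$ be the Taylor polynomial of degree $n$ of $\Xi^{-1}S'$. The coefficients of $S$ and $S\mathbb A$ are pairings with elements of $\mathcal H_\infty$, and (2.7) follows. ∎

For $|\omega|=1$, the matrix $A_1(\omega)$ is skew-Hermitian with eigenvalues $\mathrm i\sigma\mathbf c$, $\sigma\in\{0,\pm1\}$. The eigenvalues $\mp\mathrm i\mathbf c$ are simple, with eigenvectors $e_p\pm\omega\cdot\chi$. Let $\Pi_\sigma(\omega)$ be the spectral projections.

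**Lemma 2.4.** *There are $r_0>0$ and smooth matrices $V(r,\omega)=I+O(r)$ and $D(r,\omega)$, defined for $r\in[-r_0,r_0]$ and $\omega\in\mathbb S^2$, such that*
$$
VA(r\omega)V^{-1}=rA_1(\omega)+r^2D,\qquad D\Pi_\sigma=\Pi_\sigma D,\qquad D+D^*\le-\lambda I .\tag{2.8}
$$
*Moreover,*
$$
\hat G_*(t,\xi)=e^{tA_1(\xi)+T\bar A_2(\xi)}P,\tag{2.9}
$$
*where $\bar A_2(r\omega)=r^2D(0,\omega)$ is a negative definite quadratic polynomial in $\xi$.*

*Proof.* Let $\Pi_\sigma(r,\omega)$ be the Riesz projections of $A(r\omega)/r$ for the eigenvalues near $\mathrm i\sigma\mathbf c$. Put $V=\sum_\sigma\Pi_\sigma(\omega)\Pi_\sigma(r,\omega)$. Then $VAV^{-1}$ commutes with each $\Pi_\sigma(\omega)$. Expanding in $r$ gives
$$
D(0,\omega)=\sum_\sigma\Pi_\sigma A_2(\omega)\Pi_\sigma .
$$
By isotropy, this matrix equals $-\gamma$ on $e_p$ and $\omega\cdot\chi$, $-\mu$ on the velocities orthogonal to $\omega$, $-\kappa$ on $e_\vartheta$, and $-\eta$ on $B$. The numbers $\gamma,\mu,\kappa,\eta$ are positive by (2.1) and (2.4). On the velocity component, $\bar A_2=-\mu|\xi|^2-(\gamma-\mu)\xi\otimes\xi$, so $\bar A_2$ is a polynomial. Formula (2.9) is (1.6). ∎

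## 3. Green's function

### 3.1. Fluid part

Fix $n$, to be chosen in Section 3.2. For $z\in\mathbb C^3$ and a large constant $C_0$, define the entire function
$$
\hat G_1(t,z)=R(z)\,e^{-C_0T(z\cdot z)^n}e^{tA(z)}\,S(z).\tag{3.1}
$$

**Lemma 3.1.** *There are $\zeta_0,C_0>0$ such that, for $z=\xi+\mathrm i\zeta$ with $|\zeta|\le\zeta_0T^{-1/2}$,*
$$
\big\|e^{-C_0T(z\cdot z)^n}e^{tA(z)}\big\|+\|\hat G_*(t,z)\|\le Ce^{\mathbf c|\zeta|t-\lambda T|\xi|^2}.\tag{3.2}
$$
*On the electromagnetic block, the term $\mathbf c|\zeta|t$ can be omitted.*

*Proof.* Take $\zeta_0$ small and then $C_0$ large. For $|\xi|\ge r_0/2$ we then have
$$
\operatorname{Re}(z\cdot z)^n\ge\tfrac12|\xi|^{2n},\qquad\|A(z)\|\le\tfrac14C_0|\xi|^{2n},
$$
which gives the bound there.

For $|\xi|\le r_0$, we have $T\operatorname{Re}(z\cdot z)^n\ge-CT|\zeta|^{2n}\ge-C$. Since $\|A_1(\mathrm i\zeta)\|=\mathbf c|\zeta|$ and $V=I+O(|\xi|)$,
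$$
\|V(A(z)-A(\xi))V^{-1}\|\le\mathbf c|\zeta|+C|\zeta|(|\xi|+|\zeta|).
$$
By (2.8), the Hermitian part of $VA(z)V^{-1}$ is therefore at most $\mathbf c|\zeta|-\lambda|\xi|^2+C|\zeta|^2$. Now use $t|\zeta|^2\le1$.

The same argument applies to (2.9). On the electromagnetic block, $A(z)=-\eta\,z\cdot z+O(|z|^3)$, and no first-order term appears. ∎

We call a smooth function $h(t,r,\omega)$ of $(r,\omega)\in\mathbb R\times\mathbb S^2$ an *amplitude* if, for all $a,b,N'$,
$$
|\partial_r^a\nabla_\omega^bh|\le C_{a,b,N'}\,T^{a/2}(1+Tr^2)^{-N'} .
$$

**Lemma 3.2.** *Let $h$ be an amplitude, $l\in\mathbb N$ and $\sigma\in\{0,\pm1\}$. For every $N'$,*
$$
\Big|\int_{\mathbb S^2}\int_{\mathbb R}e^{\mathrm ir(x\cdot\omega+\sigma\mathbf ct)}r^{2+l}h\,dr\,d\omega\Big|\le C\Big[X^{-3-l}+T^{-2-\frac l2}(Y/\sqrt T)^{-N'}\Big].
$$

*Proof.* Integrate $h$ over the azimuth about the axis $x$. The result $\bar h(t,r,\tau)$ is a smooth zonal function, so it is smooth in $\tau=\omega\cdot x/|x|\in[-1,1]$ and obeys bounds of the same form. Let $\phi(y,\tau)=\int e^{\mathrm iry}\bar h\,dr$. For every $N''$,
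$$
|\partial_y^a\partial_\tau^b\phi|\le CT^{-\frac{1+a}2}(1+|y|/\sqrt T)^{-N''}.
$$
Put $\phi_{a,b}(\tau)=(\partial_y^a\partial_\tau^b\phi)(|x|\tau+\sigma\mathbf ct,\tau)$. We have to bound $\int_{-1}^1\phi_{2+l,0}\,d\tau$.

If $|x|\le\sqrt T$, the integral is $O(T^{-(3+l)/2})$. If $\sigma\ne0$ and $|x|\le\mathbf ct/2$, then $|y|\ge\mathbf ct/2$, and the integral is $O(T^{-3-l})$. Both bounds are $O(X^{-3-l})$.

In the remaining cases, use the identity $\phi_{a,b}=|x|^{-1}(\phi_{a-1,b}'-\phi_{a-1,b+1})$ a total of $2+l$ times. The last integral is at most
$$
|x|^{-2-l}\int_{-1}^1|\phi_{0,2+l}|\,d\tau\le C|x|^{-3-l}.
$$
Since $|x|\ge\sqrt T$, each boundary term is at most
$$
C|x|^{-1}T^{-\frac{2+l}2}\Big(1+\frac{\big||x|-|\sigma|\mathbf ct\big|}{\sqrt T}\Big)^{-N''}.
$$
For $\sigma=0$ this is $O(|x|^{-3-l})$. For $\sigma\ne0$ we have $|x|\ge\lambda T$, which gives the second term of the claim. ∎

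**Lemma 3.3.** *The kernel $G_1$ satisfies (1.7) and (1.8). In addition, there are bounded linear maps $S_i$, from the values of $U^e$ to $\mathbb C^3$, such that*
$$
\|\nabla_x(PG_1^eP-HP)\|+\Big\|PG_1^eP^\perp-\sum_i\partial_iH\,S_i\Big\|\le C\Omega_2 .\tag{3.3}
$$

*Proof.* We use $\int_{\mathbb R^3}d\xi=\frac12\int_{\mathbb S^2}\int_{\mathbb R}r^2\,dr\,d\omega$. For $|r|\le r_0$, (2.8) gives
$$
\hat G_1(t,r\omega)=\sum_\sigma e^{\mathrm i\sigma\mathbf crt}h_\sigma,\qquad h_\sigma=e^{-C_0Tr^{2n}}RV^{-1}\Pi_\sigma e^{tr^2D}VS .
$$
Multiply by a smooth cutoff equal to one for $|r|\le r_0/2$ and supported in $|r|\le r_0$. Then $h_\sigma$ is an amplitude, as one sees by differentiating $e^{tr^2D}$ with Duhamel's formula. The part of $\hat G_1$ with $|r|\ge r_0/2$ is exponentially small in $T$ and rapidly decreasing in $r$, together with its derivatives. It is therefore $r^l$ times an amplitude, for any $l$.

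Each derivative in $x$ gives a factor $r$. So does each $P^\perp$, because $P^\perp R(0)=0$ and $S(0)P^\perp=0$.

The difference $\hat G_1-\hat G_*$ also contains a factor $r$. To see this, introduce a parameter $\tau\in[0,1]$ in $h_\sigma$. Replace $r$ by $\tau r$ in $R,V,D,S$, replace $C_0$ by $\tau C_0$, and replace $t$ by $T-\tau$. At $\tau=0$ we obtain the corresponding term of (2.9), and the derivative in $\tau$ is $r$ times an amplitude.

Lemma 3.2 now proves (1.7) for $|x|\le\mathbf ct$, where $W=1$. For $|x|>\mathbf ct$ we have $X\ge T$ and $Y=\sqrt T\,W$. If $W^{2N}\le T$, Lemma 3.2 gives the bound $CT^{-2-l/2}W^{-2N}$, which is at most $C\Lambda_l$. If $W^{2N}>T$, shift the contour to $\zeta=\zeta_0T^{-1/2}x/|x|$. By (3.2), the kernel is bounded by $Ce^{-\zeta_0W}\le CT^{-2-l/2}W^{-2N}$. This proves (1.7).

On the electromagnetic block, the symbols in (1.8) are $O(|z|^le^{-\lambda T|\xi|^2})$ in the strip of Lemma 3.1. The same shift bounds the kernels by $CT^{-(3+l)/2}e^{-\zeta_0|x|/\sqrt T}$, which gives (1.8).

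Finally, define $S_i$ by $S(z)P^\perp=\sum_i\mathrm iz_iS_i+O(|z|^2)$ on this block. In the strip,
$$
e^{-C_0T(z\cdot z)^n}e^{tA(z)}-e^{-\eta Tz\cdot z}=O\big(|z|e^{-\lambda T|\xi|^2}\big).
$$
So both symbols in (3.3) are $O(|z|^2e^{-\lambda T|\xi|^2})$, and we shift the contour once more. ∎

### 3.2. Kinetic part

Let $\mathcal R(t,\xi)=e^{t\mathbb A(\xi)}-\hat G_1(t,\xi)$.

**Lemma 3.4.** *Given $N'$, let $n=24N'+4$. There is $k$ such that*
$$
\|\partial_\xi^\alpha\mathcal R(t,\xi)U_0\|\le C\langle\xi\rangle^kT^{-N'}\|U_0\|_k\qquad\text{for }|\alpha|\le N'.
$$

*Proof.* We first show that, for $k$ large,
$$
\|\mathcal R(t,\xi)U_0\|\le C\langle\xi\rangle^kT^{-6N'}\|U_0\|_k .\tag{3.4}
$$
For bounded $T$ this is clear. For $|\xi|\ge T^{-1/4}$, it follows from Lemma 2.2(1) and (3.2).

So let $T$ be large and $|\xi|\le T^{-1/4}$. Then $T|\xi|^n\le T^{-6N'}$. By (2.8), $\|e^{sA}\|\le C$ for $s\ge0$. Duhamel's formula and (2.7) give
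$$
\|e^{t\mathbb A}RS-\hat G_1\|\le CT|\xi|^{n+1}\le CT^{-6N'} .
$$
It remains to estimate $U(s)=e^{s\mathbb A}(I-RS)U_0$. By (2.7),
$$
SU(0)=O(|\xi|^{n+1})\|U_0\|,\qquad\partial_s(SU)=A\,SU+O(|\xi|^{n+1})\|U_0\| .
$$
Hence $\|SU(s)\|\le CT^{-6N'}\|U_0\|$ for $s\le t$. Since $S=P+O(|\xi|)$ as a map on $\mathcal H_{-1/2}$, and $|\xi|$ is small,
$$
\|PU(s)\|\le\|P^\perp U(s)\|_{-1/2}+CT^{-6N'}\|U_0\| .
$$
Lemma 2.2(2) completes the proof of (3.4).

Next, the derivatives $\partial_\xi\mathbb A$ map $\mathcal H_{k+1}$ to $\mathcal H_k$ with norm $O(\langle\xi\rangle)$. Iterating Duhamel's formula and using (2.6), we get
$$
\|\partial_\xi^\alpha e^{t\mathbb A}U_0\|\le C(T^2\langle\xi\rangle)^{|\alpha|}\|U_0\|_{|\alpha|}.
$$
Also $\|\partial_\xi^\alpha\hat G_1\|\le CT^{|\alpha|}$, by (3.2) and Cauchy's estimates on polydiscs of radius $\lambda/T$. On each unit ball in $\xi$, apply the interpolation inequality
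$$
\|h\|_{C^{N'}}\le C\|h\|_{C^0}^{1/2}\|h\|_{C^{2N'}}^{1/2}
$$
to $h=\mathcal RU_0$. The resulting power of $T$ is $-3N'+2N'=-N'$. ∎

**Proof of Theorem 1.1.** Apply Lemma 3.4 with $N'=2N$. Choose $m_0$ with $2m_0\ge k+4$, and let $G_2$ be the kernel with symbol $\langle\xi\rangle^{-2m_0}\mathcal R$. Integration by parts in $\xi$ gives
$$
\|G_2(t,x)U\|\le C(T\langle x\rangle)^{-2N}\|U\|_k,
$$
which implies (1.9). The other estimates are in Lemma 3.3. ∎

## 4. The nonlinear system

### 4.1. Energy estimate

For an integer $m_1$, put
$$
\|U\|_{(m_1)}=\sum_{|\alpha|+|\beta|\le m_1}\|\langle v\rangle^{m_1}\partial_x^\alpha\partial_v^\beta(f,g)\|_{L^2_{x,v}}+\|(E,B)\|_{H^{m_1}} .
$$
The next lemma is all that we take from the nonlinear existence theory.

**Lemma 4.1** ([2, 20]). *For every $m_1\ge4$ there are $m$, $\delta_0$ and $C$ such that data as in Theorem 1.2 give a unique global solution of (1.2)–(1.3), and*
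$$
\sup_{t\ge0}\|U(t)\|_{(m_1)}\le C\delta .\tag{4.1}
$$

*Proof.* For the VML system this is contained in the main theorem of [2], with its regularity and weight indices taken sufficiently large. The norm required to be small there consists of Sobolev norms with a weak Gaussian weight in $v$, and of $L^1_x$ norms. It is dominated by (1.11).

For the VMB system, [20] gives a global solution that is bounded by $C\delta$ in the unweighted space $H^{2m_1}$. To add weights, let $k=2m_1$ and multiply the equations for $f$ and $g$ by $\langle v\rangle^{2k}f$ and $\langle v\rangle^{2k}g$, first with the weight truncated. The magnetic terms cancel, because the weight is radial. By (2.3), the remaining nonlinear terms are at most $C\delta\int\|(f,g)\|_{k+1/2}^2\,dx$. The hard sphere form of (2.1) absorbs them, so
$$
\frac d{dt}\int\|(f,g)\|_k^2\,dx+\lambda\int\|(f,g)\|_k^2\,dx\le C\delta^2 .
$$
Interpolation between this weighted bound and the $H^{2m_1}$ bound gives (4.1). ∎

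**Lemma 4.2.** *Given $m_2$ and $\epsilon>0$, if $m_1$ is large enough, then*
$$
\sum_{|\alpha|+|\beta|\le m_2}\|\partial_x^\alpha\partial_v^\beta U(x)\|_{m_2}\le C\Big(\sup_{|y-x|\le1}\|U(y)\|\Big)^{1-\epsilon}\|U\|_{(m_1)}^\epsilon .
$$
*The same holds for $f$ and for $U^e$ separately.*

*Proof.* Multiply $U$ by a cutoff supported in $|y-x|\le1$, and apply Sobolev's inequality in $x$. Remove the weight by Hölder's inequality, $\|\langle v\rangle^ah\|\le\|h\|^{1-a/m_1}\|\langle v\rangle^{m_1}h\|^{a/m_1}$. Then interpolate between $L^2$ and $H^{m_1}$. ∎

### 4.2. The pointwise estimate

**Proof of Theorem 1.2.** The parameters are chosen in the following order. We put $K'=K+5$, $N=K'$, and fix $\theta'\in(\theta,\frac12)$. Theorem 1.1 then fixes $k$ and $m_0$. Next we take $\epsilon>0$ with
$$
6\epsilon<\tfrac12-\theta',\qquad 4\epsilon\le\theta'-\theta,\qquad\epsilon(K'+5)\le1 .
$$
Then we choose $m_1$ by Lemma 4.2, with $m_2=k+2m_0+K+4$. Finally we take $m$ large and $\delta_0$ small, so that Lemma 4.1 applies. Write $\Theta=\Psi W^{-K'}$.

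*Step 1. Conservation form.* By (1.3), the solution satisfies $\partial_tU=\mathbb AU+\mathcal N$, where
$$
\mathcal N=\big(\mathcal Kg+\Gamma(f,f),\ \mathcal Kf+\Gamma(g,f),\ 0,\ 0\big).
$$
Since $P_1\Gamma(f,f)=0$, integration by parts in $v$ gives
$$
P\mathcal N=\frac{(\rho E+j\times B)\cdot\chi}{\sqrt2}+\frac{E\cdot j}{\sqrt3}\chi_4 .
$$
Maxwell's equations imply
$$
\begin{aligned}
\rho E+j\times B&=-\partial_t(E\times B)+\nabla\cdot\big(E\otimes E+B\otimes B-\tfrac12(|E|^2+|B|^2)I\big),\\
E\cdot j&=-\tfrac12\partial_t(|E|^2+|B|^2)-\nabla\cdot(E\times B).
\end{aligned}
$$
Thus $P\mathcal N=-\partial_t\mathcal Z+\sum_i\partial_i\mathcal F_i$, where $\mathcal F_i\in\ker L_1$ is quadratic in $(E,B)$. Also $\mathbb A\mathcal Z=-v\cdot\nabla_x\mathcal Z$. Put $\tilde U=U+\mathcal Z$ and $\mathcal N_i=\mathcal F_i+v_i\mathcal Z$. Then
$$
\tilde U(t)=G(t)\tilde U_0+\int_0^tG(t-s)\Big(P^\perp\mathcal N+\sum_i\partial_i\mathcal N_i\Big)(s)\,ds .\tag{4.2}
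$$

Since $B_0$ is integrable and divergence free, $\int B_0\,dx=0$. Hence $P\int\tilde U_0\,dx=\mathbf m$. We have $\Lambda_l(t,x-y)\le C\langle y\rangle^{2N}\Lambda_l(t,x)$ for $l\le2$, and $(T+|x|)^{-2N}\le C\Lambda_1$. By the mean value theorem, (1.7), (1.9) and (1.11),
$$
\|G(t)\tilde U_0(x)-G_*(t,x)\mathbf m\|\le C\delta\Lambda_1\le C\delta T^{-1/2}\Theta,\qquad\|G_*\mathbf m\|\le C\delta\Theta .\tag{4.3}
$$

*Step 2. Proof of (1.12).* Spatial decay of the solution is not yet known, so we regularize the weight. Fix $t_*>0$, and let $\varsigma>0$ satisfy $(1+t_*)\varsigma^{1-2\epsilon}\le1$. Define
$$
\mathcal M(t)=\sup_{s\le t,\ x}\frac{\|U(s,x)\|}{\delta(\Theta(s,x)+\varsigma)} .
$$
By (4.1) and the equation, $\mathcal M$ is finite and continuous. Also $\mathcal M(0)\le C$.

The function $\Theta$ changes by a bounded factor on unit balls in $x$. So (2.2), (4.1) and Lemma 4.2 give, for $s\le t$ and $|\alpha|\le2m_0+1$,
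$$
\|\partial_x^\alpha(\mathcal N,\mathcal N_i,\mathcal Z)(s,y)\|_k\le C\delta^2\mathcal M(t)^{2-2\epsilon}\big(\Theta(s,y)^{2-2\epsilon}+\varsigma^{2-2\epsilon}\big).\tag{4.4}
$$
Since $X\le CTW$, we have $\Psi\ge\lambda(TW)^{-3}$. Therefore
$$
\Theta^{2-2\epsilon}\le CT^{6\epsilon}\Psi^2W^{-K'} .\tag{4.5}
$$

The kernels that act on the sources in (4.2) are $G_1P^\perp$, $\partial_iG_1$ and $G_2$. All three are bounded by $C\Lambda_1$, and $\int\Lambda_1\,dx\le C$. The triangle inequality gives
$$
W(t,x)\le W(t-s,x-y)\,W(s,y).
$$
Combining these facts with (4.3)–(4.5) and Lemma 5.1, we obtain for $t\le t_*$
$$
\|U(t,x)-G_*(t,x)\mathbf m\|\le C\delta T^{-\frac12}\Theta+C\delta^2\mathcal M(t)^{2-2\epsilon}\big(T^{-\theta'}\Theta+\varsigma\big).
$$
In particular $\mathcal M\le C+C\delta\mathcal M^{2-2\epsilon}$, with $C$ independent of $t_*$ and $\varsigma$. For small $\delta_0$, continuity gives $\mathcal M(t_*)\le C$. Letting $\varsigma\to0$ and then $t_*\to\infty$, we conclude that
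$$
\|U-G_*\mathbf m\|\le C\delta T^{-\theta'}\Theta,\qquad\|U\|\le C\delta\Theta .\tag{4.6}
$$

By (4.1), interpolation in $v$ gives
$$
\sup_v\langle v\rangle^K|f-G_*\mathbf m|\le C\delta^\epsilon\|f-G_*\mathbf m\|^{1-\epsilon}.
$$
This loses at most the factor $(T^4W^{K'+3})^\epsilon\le T^{\theta'-\theta}W$ relative to (4.6). So (1.12) follows.

*Step 3. Decay of the electromagnetic part.* The component $U^e$ satisfies
$$
U^e(t)=G^e(t)U_0^e+\int_0^tG^e(t-s)\mathcal N^e(s)\,ds,\qquad\mathcal N^e=(\mathcal Kf+\Gamma(g,f),0,0).\tag{4.7}
$$
The source is bilinear in $f$ and $U^e$, and $P\mathcal N^e=0$. Recall that $N=K'$, so $\Omega_1=T^{-2}(X/\sqrt T)^{-K'}$. By (4.6),
$$
\mathcal M^e=\sup_{t\le t_*,\ x}\frac{\|U^e(t,x)\|}{\delta\,\Omega_1(t,x)}
$$
is finite for each $t_*$. Note that $\Psi\le CT^{-3/2}(X/\sqrt T)^{-1}$, and that $\epsilon\le\frac1{14}$. Lemma 4.2 and (4.6) therefore give, for $|\alpha|\le2m_0$,
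$$
\|\partial_x^\alpha\mathcal N^e\|_k\le C\delta^2(\mathcal M^e)^{1-\epsilon}\,T^{-\frac{13}4}(X/\sqrt T)^{-K'} .\tag{4.8}
$$

Since $P\int U_0^e\,dx=0$, the first term of (4.7) is $O(\delta\Omega_1)$, and its $P^\perp$ part is $O(\delta\Omega_2)$. In the second term, the kernels are $O(\Omega_1)$, and their $P^\perp$ parts are $O(\Omega_2)$. Lemma 5.2 gives $\mathcal M^e\le C+C\delta(\mathcal M^e)^{1-\epsilon}$. Hence $\mathcal M^e\le C$ uniformly in $t_*$. Applying $P^\perp$ to (4.7), we then get
$$
|E|+\|g\|\le C\delta\Omega_2 .
$$

*Step 4. The magnetic dipole.* Apply $P$ to (4.7). By Taylor's formula, (1.8) and (3.3), the first term equals
$$
\sum_i\partial_iH\,\Big(S_i\int U_0^e\,dy-\int y_iB_0\,dy\Big)+O(\delta\Omega_2).
$$
In the second term, (3.3) and Lemma 5.2 allow us to drop $G_2$, to replace $PG_1^eP^\perp$ by $\sum_i\partial_iH\,S_i$, and to drop the times $s\ge t/2$. The total error is $O(\delta^2\Omega_2)$. For $s\le t/2$,
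$$
|\nabla H(t-s,x-y)-\nabla H(t,x)|\le C\,T^{-\frac52}(X/\sqrt T)^{-K}\,(1+s)^{\frac12}\Big(1+\frac{|y|}{\sqrt{1+s}}\Big)^{K+1}.
$$
The last two factors are integrable in $(s,y)$ against (4.8). Moreover $\int_{t/2}^\infty\int\|\mathcal N^e\|\,dy\,ds\le C\delta^2T^{-3/4}$. Hence
$$
B=\sum_i\partial_iH\,b_i+O\big(\delta T^{-\frac52}(X/\sqrt T)^{-K}\big),
$$
where
$$
b_i=S_i\Big(\int U_0^e\,dy+\int_0^\infty\!\!\int\mathcal N^e\,dy\,ds\Big)-\int y_iB_0\,dy=O(\delta).
$$

The fields $T^2B(t,\sqrt Tx)$ are real and divergence free, and they converge uniformly to $\sum_i\partial_iH(0,x)b_i$. So the matrix with columns $b_i$ is real and antisymmetric. This means that $\sum_i\partial_iH\,b_i=\nabla H\times\mathbf d$ for some $\mathbf d=O(\delta)$. This proves (1.13). ∎

## 5. Appendix

We estimate here the wave interactions used in Section 4. Bounds of this kind go back to [16]; the point of Lemma 5.1 is the extra decay in time. Write $T_s=1+s$. We use repeatedly that
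$$
\sqrt{T_s}+\big||y|-\mathbf cs\big|\ge\lambda\sqrt{T_s+|y|}.\tag{5.1}
$$

**Lemma 5.1.** *Let $k_1=X^{-4}$ and $k_2=T^{-5/2}(Y/\sqrt T)^{-8}$. Then*
$$
\int_0^t\!\int(k_1+k_2)(t-s,x-y)\,\Psi(s,y)^2\,dy\,ds\le CT^{-\frac12}\log(1+T)\,\Psi(t,x).
$$

*Proof.* We have $\Psi^2\le2\Sigma_1+2\Sigma_2$, where
$$
\Sigma_1=(\sqrt{T_s}+|y|)^{-6},\qquad\Sigma_2=(T_s+|y|)^{-2}\big(\sqrt{T_s}+\big||y|-\mathbf cs\big|\big)^{-4}.
$$
By (5.1),
$$
\Sigma_2\le C(T_s+|y|)^{-4},\qquad\int_0^\infty\Psi^2\,ds\le C\langle y\rangle^{-7/2}.\tag{5.2}
$$
In particular $\Psi^2$ is integrable in $(s,y)$. Below, $X$ and $Y$ are evaluated at $(t,x)$.

*The kernel $k_1$.* By (5.2), the times $s\le t/2$ contribute at most
$$
C\int(\sqrt T+|x-y|)^{-4}\langle y\rangle^{-7/2}\,dy\le CX^{-4}+CT^{-1/2}X^{-7/2},
$$
as one sees by splitting at $|y|=X/2$.

For $s\ge t/2$ we have $\Psi^2\le CT^{-1}(\sqrt T+|y|)^{-4}+C(T+|y|)^{-4}$. The function $\bar k(z)=\int_0^tk_1(\tau,z)\,d\tau$ satisfies $\int\bar k\le C\sqrt T$ and $\bar k\le T|z|^{-4}$. So for any $a\ge\sqrt T$, splitting at $|x-y|=(a+|x|)/2$ gives
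$$
\int\bar k(x-y)(a+|y|)^{-4}\,dy\le C\sqrt T(a+|x|)^{-4}.
$$
Take $a=\sqrt T$ and $a=T$. Altogether, the contribution of $k_1$ is at most $CT^{-1/2}X^{-3}$.

*The kernel $k_2$, in the region $\mathbf cs+|y|\le Y/4$.* If $||x|-\mathbf ct|\ge\sqrt T$, then $\big||x-y|-\mathbf c(t-s)\big|\ge Y/4$. Otherwise $Y\le2\sqrt T$ and $T_{t-s}\ge T/2$. In both cases $k_2(t-s,x-y)\le CT^{3/2}Y^{-8}$. By (5.1), this is at most $CT^{-1/2}\Psi(t,x)$, and $\Psi^2$ is integrable.

*The kernel $k_2$, in the region $\mathbf cs+|y|\ge Y/4$.* We show that this part is at most $C\log(1+T)X^{-2}Y^{-3/2}$. That suffices, because
$$
X^{-2}Y^{-3/2}\le CT^{-1/2}\Psi .
$$
Indeed, if $|x|\le T/2$, then $Y\ge T/2$ and $X\le2T$. If $|x|\ge T/2$, then $X\asymp T+|x|\ge\lambda\sqrt{TY}$.

In this region $\Sigma_1\le C(\sqrt Y+|y|)^{-6}$. Also $\int_0^\infty k_2(\tau,z)\,d\tau\le C\langle z\rangle^{-2}$. So $\Sigma_1$ contributes at most
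$$
C\int\langle x-y\rangle^{-2}(\sqrt Y+|y|)^{-6}\,dy\le CY^{-3/2}(\sqrt Y+|x|)^{-2}\le CY^{-3/2}X^{-2}.
$$

For $\Sigma_2$ we use the convolution formula for radial functions,
$$
(h_1*h_2)(x)=\frac{2\pi}{|x|}\iint_{|a-b|\le|x|\le a+b}ah_1(a)\,bh_2(b)\,da\,db .
$$
Put $a=\mathbf c(t-s)+w$ and $b=|y|$. In the present region, (5.1) gives
$$
ak_2\le CT_{t-s}^{-3/2}\Big(1+\frac{|w|}{\sqrt{T_{t-s}}}\Big)^{-7},\qquad b\Sigma_2\le C(Y+T_s)^{-1}\big(\sqrt{Y+T_s}+|b-\mathbf cs|\big)^{-4}.
$$

Suppose $|x|\ge T/2$. Drop the constraints on $a$ and $b$, and integrate in both variables. The result is at most
$$
\frac C{|x|}\int_0^tT_{t-s}^{-1}(Y+T_s)^{-5/2}\,ds\le\frac{C\log(1+T)}{|x|\,(T+Y)\,Y^{3/2}}\le C\log(1+T)X^{-2}Y^{-3/2}.
$$

Suppose $|x|\le T/2$, so that $Y\asymp T$. Write $b=a+z$ with $|z|\le|x|$. The integral in $z$ cancels the factor $1/|x|$, and the contribution is at most
$$
\frac CT\sup_{|z|\le T/2}\int_0^t\!\int T_{t-s}^{-3/2}\Big(1+\frac{|w|}{\sqrt{T_{t-s}}}\Big)^{-7}\big(\sqrt T+|\mathbf c(t-2s)+w+z|\big)^{-4}\,dw\,ds .
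$$
For $s\le7t/8$ we have $T_{t-s}\asymp T$. Integrating first in $s$ and then in $w$ gives $CT^{-7/2}$. For $s\ge7t/8$ we may assume $T\ge6$, and then $|\mathbf c(t-2s)+z|\ge T/8$. The last factor is at most $CT^{-4}(1+|w|/\sqrt{T_{t-s}})^4$, which gives $CT^{-5}\log(1+T)$. Both bounds are at most $CX^{-2}Y^{-3/2}$. ∎

**Lemma 5.2.** *Let $l\in\{1,2\}$, and let $\Omega_l$ be as in Theorem 1.1. Then*
$$
\int_0^t\!\int\Omega_l(t-s,x-y)\,T_s^{-\frac{13}4}\Big(1+\frac{|y|}{\sqrt{T_s}}\Big)^{-N}dy\,ds\le C\Omega_l(t,x).
$$
*The part with $s\ge t/2$ is at most $CT^{-11/4}(X/\sqrt T)^{-N}$.*

*Proof.* For $0<b\le a$ and $N>3$, splitting at $|y|=|x|/2$ gives
$$
\int\Big(1+\frac{|x-y|}a\Big)^{-N}\Big(1+\frac{|y|}b\Big)^{-N}dy\le Cb^3\Big(1+\frac{|x|}a\Big)^{-N}.
$$
Apply this with $\{a,b\}=\{\sqrt{T_s},\sqrt{T_{t-s}}\}$, where $a\asymp\sqrt T$. The integral in the lemma is then at most
$$
C(X/\sqrt T)^{-N}\Big(T^{-\frac{3+l}2}\int_0^{t/2}T_s^{-7/4}\,ds+T^{-\frac{13}4}\int_{t/2}^tT_{t-s}^{-l/2}\,ds\Big).
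$$
Both claims follow. ∎
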